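\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0.1em,topsep=0.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Hnp}{\mathcal H^k(n,p)}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\dam}{\operatorname{dam}}

\title{Transference for loose Hamilton cycles in random hypergraphs\\ of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
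Let $\mu_d(k)$ be the minimum $d$-degree threshold for loose Hamilton cycles in dense $k$-uniform hypergraphs. We prove that it transfers to the binomial random hypergraph for all $k\ge3$, all $1\le d<k$, and every edge probability $p$. For $k=3$ and $d=1$ this was known when $p\ge Cn^{-3/2}\log n$, while the statement is meaningful from $p=\Theta(n^{-2}\log n)$ onwards. The same proof establishes the corresponding conjecture of Ferber and Kwan on perfect matchings, as well as hitting-time versions of both results. Instead of building small absorbers, we maintain a very large family of almost-spanning structures and fill their common holes by switchings.
\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, the complete graph remains Hamiltonian when fewer than half of the edges at each vertex are deleted. Sudakov and Vu~\cite{SV} began the study of this kind of \emph{resilience} in random graphs, and Lee and Sudakov~\cite{LS} showed that $G(n,p)$ with high probability (w.h.p.)\ tolerates the loss of almost half of the edges at each vertex once $p\gg\log n/n$. Hitting-time versions are due to Montgomery~\cite{Mont} and to Nenadov, Steger, and Truji\'c~\cite{NST}.

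We consider this problem in $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{loose cycle} is a cyclic sequence of edges in which consecutive edges share one vertex, these shared vertices are distinct, and other pairs of edges are disjoint. It is \emph{Hamilton} if it covers all $n$ vertices, which requires $(k-1)\mid n$. The \emph{minimum $d$-degree} $\delta_d(G)$ is the least number of edges containing a set of $d$ vertices. Let $\mu_d(k)$ be the least $\mu$ such that, for every $\gamma>0$ and all large $n$ divisible by $k-1$, every $n$-vertex $k$-graph with $\delta_d(G)\ge(\mu+\gamma)\binom{n-d}{k-d}$ has a loose Hamilton cycle. For example, $\mu_1(3)=7/16$ \cite{BHS} and $\mu_{k-1}(k)=1/(2k-2)$ \cite{KO,KKMO,HS}.

The random $k$-graph $\Hnp$ contains each $k$-subset of $[n]$ independently with probability $p$. It has a loose Hamilton cycle w.h.p.\ if $p\gg n^{1-k}\log n$ \cite{DFLS}, and Frieze~\cite{Frieze} asked how resilient this property is. Petrova and Truji\'c~\cite{PT} showed that $\mu_d(3)$ transfers to $\mathcal H^3(n,p)$ when $p\ge C\log n\cdot\max\{n^{-3/2},n^{d-3}\}$, and they expected $p=\Omega(n^{-2}\log n)$ to suffice for $d=1$. Alvarado, Kohayakawa, Lang, Mota, and Stagni~\cite{AKLMS} treated all $k$ and $d$ when $p\ge\max\{n^{-(k-1)/2+\gamma},Cn^{d-k}\log n\}$. This is optimal for $d>(k+1)/2$, and they raised the possibility that the first term is never needed. Resilience for Berge and tight Hamilton cycles was studied in \cite{CEP} and \cite{APP}, respectively.

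Our main result removes every assumption on $p$.

\begin{theorem}\label{thm:main}
Let $k\ge3$, $1\le d<k$, and $\gamma>0$. Suppose $p=p(n)\in(0,1]$ and $(k-1)\mid n$. Then w.h.p.\ every spanning subgraph $G\subseteq\Hnp$ with $\delta_d(G)\ge(\mu_d(k)+\gamma)p\binom{n-d}{k-d}$ contains a loose Hamilton cycle.
\end{theorem}

For $p\le cn^{d-k}\log n$ with $c$ small, w.h.p.\ some $d$-set has degree zero and the statement is vacuous. For small $\gamma$ and $p\ge Cn^{d-k}\log n$ with $C$ large, $\Hnp$ itself w.h.p.\ satisfies the degree condition. The constant $\mu_d(k)$ cannot be lowered, as one sees for $p\gg n^{d-k}\log n$ by intersecting $\Hnp$ with a dense extremal example. In particular, $\mathcal H^3(n,p)$ is $(9/16-o(1))$-resilient for loose Hamiltonicity whenever $p\gg n^{-2}\log n$.

Define $\nu_d(k)$ like $\mu_d(k)$, but for perfect matchings and $k\mid n$. The next statement is \cite[Conjecture~1.3]{FK} for $k\ge3$. Ferber and Kwan proved it for $p\ge\max\{n^{-k/2+\gamma},Cn^{2-k}\}$.

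\begin{theorem}\label{thm:matching}
Let $k\ge3$, $1\le d<k$, and $\gamma>0$. Suppose $p=p(n)\in(0,1]$ and $k\mid n$. Then w.h.p.\ every spanning subgraph $G\subseteq\Hnp$ with $\delta_d(G)\ge(\nu_d(k)+\gamma)p\binom{n-d}{k-d}$ contains a perfect matching.
\end{theorem}

Both properties are resilient from the moment they appear. Add the $k$-subsets of $[n]$ in a uniformly random order, and let $H_*$ be the first $k$-graph in this process that has no isolated vertex.

\begin{theorem}\label{thm:hitting}
Let $k\ge3$ and $\gamma>0$. If $(k-1)\mid n$, then w.h.p.\ every spanning $G\subseteq H_*$ with $\deg_G(v)\ge(\mu_1(k)+\gamma)\deg_{H_*}(v)$ for all $v$ contains a loose Hamilton cycle. If $k\mid n$, the same holds for perfect matchings with $\nu_1(k)$ in place of $\mu_1(k)$.
\end{theorem}

The thresholds are smaller than $1$ (see \cite{GPW}), so one may take $G=H_*$. That special case was proved by Kahn~\cite{Kahn} for perfect matchings and recently by Le\'on and Liu~\cite{LL} for loose Hamilton cycles. We do not use these results.

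The proofs in \cite{PT,AKLMS,FK} rely on absorbers of bounded size, and near $p=n^{1-k}\log n$ the random hypergraph is locally too tree-like to contain them. We proceed by counting. Inside a regular $k$-tuple we find a small set of \emph{holes} that is the uncovered set of almost as many near-spanning structures as one could expect. This abundance yields many switchings that would fill a given $k$-tuple of holes, provided the necessary edges lie in $G$. If none of them does, then all edges of $G$ at one of these holes lie in a small set of $k$-sets, and we cover that hole by force, at the price of a few new ones. This cannot happen often: the union of the small sets can be reconstructed from few edges, so the random hypergraph cannot be concentrated on it.

Several ingredients have precedents. Comparing the numbers of spanning structures after a few vertices are deleted goes back to Johansson, Kahn, and Vu~\cite{JKV}. The use of resampling to pass from edges to non-edges has a counterpart in \cite{Kahn,LL}, and our version uses planting (see, e.g., \cite{AC}). The union bound over sparse subgraphs is in the spirit of \cite{LS} and of the container method \cite{BMS,ST}. Lemma~\ref{lem:online} is modelled on online matching in expanders~\cite{FFP}, and the use of an unknown threshold inside random blocks of clusters comes from \cite{FK}.

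Sections~\ref{sec:prelim}--\ref{sec:cover} contain tools, the regularity set-up, and an almost-spanning cover. Section~\ref{sec:absorb} states the key lemma and derives an absorbing lemma from it. The key lemma is proved in Section~\ref{sec:tour}, and the theorems in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge3$. We write $H=\Hnp$ and $D=pn^{k-1}$, and until Section~\ref{sec:proof} we assume
\[
D\ge\tfrac12\log n .
\]
We identify hypergraphs with their edge sets and write $f-x$ for $f\setminus\{x\}$. The number of edges of $G$ of the form $\{x_1,\dots,x_k\}$ with $x_i\in X_i$ is $e_G(X_1,\dots,X_k)$. The notation $a\ll b$ for constants means that $a$ is sufficiently small in terms of $b$ and $k$, and $n$ is always large. The word `first' refers to orders fixed in advance.

A \emph{loose path} has at least one edge and two distinct designated \emph{ends}, which lie in its first and last edge respectively and in no other edge. The vertices lying in two of its edges are its \emph{junctions}. A \emph{linear forest} is a union of vertex-disjoint loose paths. A vertex is \emph{open} for a linear forest if it is uncovered or an end, and \emph{closed} otherwise. For a matching, open means uncovered.

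\subsection{Distribution of edges}

A $k$-graph is \emph{$(a,b)$-sparse} if for every set $Y$ of at most $b$ vertices, at most $a|Y|$ edges have two or more vertices in $Y$.

\begin{lemma}\label{lem:typical}
For each fixed $\delta\in(0,1)$, w.h.p.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item every vertex lies in at most $8D$ edges of $H$, and every pair in at most $D^{1-1/k}$;
\item $e_H(X_1,\dots,X_k)\le p\prod|X_i|+o(nD)$ for all $X_1,\dots,X_k\subseteq[n]$;
\item $H$ is $(3\sqrt\delta D,\delta n)$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
A binomial variable with mean at most $\mu$ is at least $a$ with probability at most $(e\mu/a)^a$. Degrees have mean at most $D/2$ and pair degrees have mean at most $D/n$, which gives (A1). Chernoff's inequality with deviation $nD^{2/3}$ and a union bound over $2^{kn}$ choices give (A2). A set of size $y\le\delta n$ violates (A3) with probability at most $(y/n)^{1.5\sqrt\delta Dy}$, and the sum of these probabilities over all such sets is $o(1)$.
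\end{proof}

From now on we assume (A1), (A2), and (A3) for the finitely many values of $\delta$ that arise.

\begin{lemma}\label{lem:sparse}
Fix $q,\delta,\xi>0$. Let $J\subseteq H$ be $k$-partite with parts of size at most $m$, where $m\ge\xi n$. Suppose $e_J(X_1,\dots,X_k)\le qp\prod|X_i|+o(nD)$ for all subsets $X_i$ of the parts. Then $J$ is $(k^2\delta qpm^{k-1},\delta m)$-sparse.
\end{lemma}
\begin{proof}
For $|Y|\le\delta'n$, where $\delta'\ll q,\delta,\xi$, use (A3). For larger $Y$, at most $\binom k2qp|Y|^2m^{k-2}+o(nD)$ edges have two vertices in $Y$.
\end{proof}

The next lemma says that a random set cannot be concentrated on a set that is described by few of its own elements.

\begin{lemma}[Fingerprint Lemma]\label{lem:finger}
For every $\beta>0$ there is $q\in(0,1/2)$ with the following property. Let $E_p$ be a $p$-random subset of a finite set $E$, and let $M\ge p|E|$. Fix a rule that assigns a set $\tau(J,w)\subseteq E$ to each $J\subseteq E$ and each binary word $w$ of length $\lfloor qM\rfloor$. With probability at least $1-e^{-qM}$, for all $w$ and all $J\subseteq E_p$ with $|J|\le qM$,
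\[
|\tau(J,w)\cap E_p|\le2p|\tau(J,w)|+\beta M .
\]
\end{lemma}
\begin{proof}
Take $q\le\beta/2$, fix $J$ and $w$, and write $\tau=\tau(J,w)$. The variable $X=|(\tau\setminus J)\cap E_p|$ is independent of the event $J\subseteq E_p$ and satisfies $\E e^X\le e^{2p|\tau|}$. So $(J,w)$ is a counterexample with probability at most $p^{|J|}e^{-\beta M/2}$. Since $\sum_{|J|\le qM}p^{|J|}\le\sum_{j\le qM}M^j/j!\le(e/q)^{qM}$, the union bound gives at most $e^{qM}(e/q)^{qM}e^{-\beta M/2}\le e^{-qM}$ for small $q$.
\end{proof}

We apply this to $H$ with $M=nD$. The word $w$ can specify a bounded number of vertex sets using $O(n)$ bits, and a bounded number of subgraphs of $J$ using $O(|J|)$ bits.

\subsection{Degree inheritance}

When $D$ is a small multiple of $\log n$, a random vertex set does not inherit all degrees w.h.p. It does so with a probability that is large enough for our purposes.

\begin{lemma}\label{lem:sample}
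Partition $[n]$ into classes of size at most two, and attach independent random variables to the classes and to the edges of $H$. For each vertex $x$, consider $O(1)$ sums $\sum_{x\in f\in H}g_f$, where $g_f\in[0,1]$ depends only on the variables attached to $f$ and to the classes meeting $f-x$. With probability at least $e^{-o(n)}$, all these sums are within $o(D)$ of their means.
\end{lemma}
\begin{proof}
By (A1), one variable changes a given sum by at most $2D^{1-1/k}$, and these effects add up to at most $8kD$. By McDiarmid's inequality, the sum deviates by more than $D^{1-1/(3k)}$ with probability at most $2\exp(-D^{1/(3k)}/(8k))$. Each sum shares variables with $O(D^2)$ others. The Lov\'asz Local Lemma with all weights $D^{-3}$ shows that no deviation occurs with probability at least $(1-D^{-3})^{O(n)}$.
\end{proof}

Hence the conclusion can be combined with any event that fails with probability $e^{-\Omega(n)}$.

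\subsection{Expansion}

We use Haxell's theorem~\cite{Haxell} in the following form. Let each $x$ in a finite set $X$ have a family of $(k-1)$-element sets. Suppose that for every nonempty $X'\subseteq X$ and every set $B$ with $|B|\le2k|X'|$, the family of some $x\in X'$ has a member disjoint from $B$. Then one can choose pairwise disjoint members, one from each family.

\begin{lemma}\label{lem:online}
There is $\theta=\theta(k)>0$ with the following property. Let $W\subseteq[n]$ be partitioned into classes of size at most two. Suppose each $x\in W$ has a set $A_x$ of $K=\Omega(D)$ edges of $H[W]$ through $x$, none containing two vertices of a class, and suppose $\bigcup A_x$ is $(\theta K,b)$-sparse. An opponent requests one vertex of $W$ per round, for at most $b/(10k)$ rounds. Then we can respond in each round by appending pairs $(x,f_x)$ with $f_x\in A_x$ to a list, whose \emph{roots} $x$ are distinct, so that
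\begin{enumerate}[label=\textup{(B\arabic*)}]
\item at the end of a round, the vertex requested in it is a root;
\item no class meets both $f_x-x$ and an earlier edge of the list;
\item after $j$ rounds the list has at most $2j$ pairs.
\end{enumerate}
The responses depend only on the classes, the sets $A_x$, and the requests.
\end{lemma}
\begin{proof}
Let $\overline Y$ be the union of the classes meeting $Y$, and let $\dam(x,Y)$ count the $f\in A_x$ for which $f-x$ meets $\overline Y$. Let $U$ be the union of the listed edges. We maintain that $\dam(x,U)\le K/2$ for every non-root $x$, and we always make the first valid choice.

Suppose a non-root $x_0$ is requested in round $j$. Start with $X=\{x_0\}$, and while some non-root $x\notin X$ has $\dam(x,U\cup X)>K/4$, add it to $X$. The vertices of $X$ will be the new roots. If the number of old and new roots reached $t=2j+1$, then more than $t/2$ of them would have been added by this rule, in this round or earlier. So at least $tK/(8k)$ edges would have two vertices in $\overline{U\cup X}$, a set of size at most $2kt\le b$. This contradicts sparsity, and (B3) follows.

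By sparsity, every nonempty $X'\subseteq X$ contains a vertex with $\dam(x,X')\le2k\theta K\le K/4$. We can therefore order $X$, starting from the back, so that each $x\in X$ has $K/4$ edges $f\in A_x$ for which $f-x$ avoids $\overline U$ and the classes of the predecessors of $x$. Let $R$ contain each class independently with probability $\sigma=1/(5k)$. By Lemma~\ref{lem:sample} there is an outcome in which $\dam(y,R)\le K/4$ for all $y\in W$, and each $x\in X$ has $\sigma^{k-1}K/5$ edges as above with $f-x\subseteq R$. Call these edges usable.

Regard each usable $f-x$ as a set of $k-1$ classes. If Haxell's condition failed for $X'$, then at least $\sigma^{k-1}K|X'|/(5k)$ edges would have two vertices in a set of size at most $5k|X'|\le b$, again contradicting sparsity. So there are usable edges $f_x$, $x\in X$, such that no class meets two of the sets $f_x-x$. Append them in the chosen order. Then (B1) and (B2) hold. The new $U$ is contained in $U\cup X\cup R$, so the invariant is preserved.
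\end{proof}

\subsection{(Hyper)graph theory}

\begin{lemma}\label{lem:paths}
Let $J\subseteq H$ be $k$-partite with $\Omega(nD)$ edges. Then $J$ contains a loose path of any fixed length whose ends and junctions lie, in order, in prescribed parts, provided consecutive prescribed parts are distinct.
\end{lemma}
\begin{proof}
Pass to a subgraph of minimum degree $\Omega(D)$ and build the path greedily. This is possible because pair degrees are $o(D)$.
\end{proof}

We also need a simple container statement.

\begin{lemma}\label{lem:container}
Let $c>0$, $\cW\subseteq\Omega_1\times\dots\times\Omega_r$, and $A_i\subseteq\Omega_i$ with $\cW\cap\prod A_i=\varnothing$. There are sets $\Gamma_i$ with $A_i\subseteq\Gamma_i\subseteq\Omega_i$ and $|\cW\cap\prod\Gamma_i|<c\prod|\Omega_i|$. They can be computed from $\cW$ by $O_{r,c}(1)$ queries of the form `return the first element of this list that lies in $A_i$, if there is one'.
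\end{lemma}
\begin{proof}
For $r=1$ take $\Gamma_1=\Omega_1\setminus\cW$. For $r>1$ let $\Omega'=\prod_{i<r}\Omega_i$, and let $\cW_v\subseteq\Omega'$ be the link of $v\in\Omega_r$. Start with $\cW'=\varnothing$. While some $v\in A_r$ has $|\cW_v\setminus\cW'|>c|\Omega'|/2$, add $\cW_v$ to $\cW'$ for the first such $v$. This happens at most $2/c$ times. Then put $\Gamma_r=\{v:|\cW_v\setminus\cW'|\le c|\Omega'|/2\}$. Since $\cW'$ misses $\prod_{i<r}A_i$, we obtain the other $\Gamma_i$ by applying induction to $\cW'$ and $c/2$.
\end{proof}

\section{The sparse regularity method}\label{sec:reg}

Disjoint sets $C_1,\dots,C_k$ are \emph{$(\eps,p)$-regular} in $G$ if the density $e_G(X_1,\dots,X_k)/\prod|X_i|$ is within $\eps p$ of the density of $(C_1,\dots,C_k)$ whenever $X_i\subseteq C_i$ and $|X_i|\ge\eps|C_i|$. We quote two results.

The first is the sparse regularity lemma \cite[Lemma~4.2]{FK}. Given $\eps$ and $t_0$, there is $t_1$ such that every $k$-graph on $[n]$ satisfying (A2) has an equipartition into $t\in[t_0,t_1]$ parts, with all but $\eps\binom tk$ of the $k$-tuples $(\eps,p)$-regular.

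The second is \cite[Lemma~3.4]{FK}. Suppose all but $\delta\binom td$ of the $d$-sets of a $t$-vertex $k$-graph have degree at least $(\mu+\gamma)\binom{t-d}{k-d}$. Then a uniformly random set of $s\ge2d$ vertices induces minimum $d$-degree at least $(\mu+\gamma/2)\binom{s-d}{k-d}$ with probability at least $1-\binom sd(\delta+e^{-c\gamma^2s})$, where $c=c(k)>0$.

\begin{lemma}\label{lem:reg}
Let $1/t_1\ll\eps\ll1/s\ll\gamma$ with $k(k-1)\mid s$, and let $\mu\in[0,1]$. Suppose all but $n^d/\log n$ of the $d$-sets have degree at least $(\mu+\gamma)p\binom{n-d}{k-d}$ in $G\subseteq H$. Then there are $t\le t_1$ disjoint \emph{clusters} $C_1,\dots,C_t$ of a common size $N$ covering all but $e^{-\sqrt s}n$ vertices, a $k$-graph $\cR$ on $[t]$, and a partition of $[t]$ into an even number of blocks $B_1,B_2,\dots$ of size $s$, such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item for every $e\in\cR$ there is $\rho\ge\gamma/10$ such that $\bigl|e_G(X_1,\dots,X_k)-\rho p\prod|X_i|\bigr|\le\eps pN^k$ for all subsets $X_1,\dots,X_k$ of the respective clusters of $e$;
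\item $\delta_d(\cR[S])\ge(\mu+\gamma/5)\binom{|S|-d}{k-d}$ whenever $S\subseteq B_j\cup B_{j+1}$ and $|S|\ge2s-k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the regularity lemma with $1/t_0\ll\eps'\ll\eps$, and discard at most one vertex per part to equalise the sizes. Let $\cR$ consist of the regular $k$-tuples of density at least $\gamma p/10$. Then (C1) follows from regularity, and from (A2) when some $X_i$ is small.

All but a $\sqrt{\eps'}$-fraction of the $d$-sets of clusters lie in at most a $\sqrt{\eps'}$-fraction of irregular tuples. Fix such a $d$-set, and sum the degrees in $G$ of its $N^d$ transversals. By (A2), the edges that do not lie in a tuple of $\cR$ contribute at most $(\gamma/4)pN^d\binom{n-d}{k-d}$, and each tuple of $\cR$ contributes at most $(1+o(1))pN^k$. So this $d$-set has relative degree at least $\mu+\gamma/2$ in $\cR$.

Split the clusters randomly into blocks of size $s$, discarding fewer than $s$ clusters. Join two blocks if their union induces relative minimum $d$-degree at least $\mu+\gamma/4$. A given pair is not joined with probability at most $e^{-\sqrt s}/2$, so in some outcome the graph on the blocks has density at least $1-e^{-\sqrt s}/2$. By the Erd\H os--Gallai theorem it has a path with at least as many edges as its average degree. Keep the blocks of this path, in order, dropping the last one if their number is odd. Since $s$ is large, (C2) holds.
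\end{proof}

\section{Covering almost all vertices}\label{sec:cover}

\begin{lemma}\label{lem:cover}
In the setting of Lemma~\ref{lem:reg}, let $C_i'\subseteq C_i$ with $|C_i'|\ge(1-\frac1{2s})N$, and put $C'=\bigcup C'_i$. If $\mu=\mu_d(k)$, then $G[C']$ contains a linear forest leaving at most $e^{-\sqrt s}n$ vertices of $C'$ open. If $\mu=\nu_d(k)$, it contains such a matching.
\end{lemma}
\begin{proof}
Let $r=k-1$ in the first case and $r=k$ in the second, and let $\ell$ be an odd integer close to $10e^{\sqrt s}$. We treat each $B=B_{2j-1}\cup B_{2j}$ separately. No coordinate of the vector $(|C_i'|)_{i\in B}$ exceeds a $1/(2s-r)$-fraction of the sum of its coordinates. Hence it equals $\sum_Sw_S\mathbf 1_S$ with all $w_S\ge0$, where $S$ ranges over the $(2s-r)$-subsets of $B$. By (C2), each $\cR[S]$ has a loose Hamilton cycle or a perfect matching, respectively.

In the first case, for each $S$ and each edge $e$ of its cycle, take $\lfloor(1-1/\ell)w_S/(\ell+1)\rfloor$ paths of length $\ell$ in the clusters of $e$. Their ends and junctions alternate between the two clusters that $e$ shares with its neighbours on the cycle. Such a path uses $(\ell+1)/2$ vertices from each of these two clusters and $\ell$ from each other cluster of $e$. In total we use between $(1-2/\ell)|C_i'|-O(1)$ and $(1-1/\ell)|C_i'|$ vertices of $C_i'$. Thus $N/(2\ell)$ vertices of each $C'_i$ are always available, and the paths can be chosen disjointly by (C1) and Lemma~\ref{lem:paths}. At most $5n/\ell$ vertices of $C'$ stay open.

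In the second case, take $\lfloor(1-1/\ell)w_S\rfloor$ disjoint edges for each $S$ and each edge of its matching.
\end{proof}

\section{Absorbing in regular tuples}\label{sec:absorb}

\begin{definition}
A $k$-partite $G\subseteq H$ with parts $V_1,\dots,V_k$ is an \emph{$(\eta,\alpha)$-tuple of scale $m$} if $\alpha m\le|V_i|\le m/\alpha$ for all $i$, all degrees lie between $\alpha pm^{k-1}$ and $pm^{k-1}/\alpha$, and for some $\rho\ge\alpha$,
\[
\Bigl|e_G(X_1,\dots,X_k)-\rho p\prod|X_i|\Bigr|\le\eta pm^k\qquad\text{for all }X_i\subseteq V_i .
\]
It is \emph{balanced} if its parts have the same size.
\end{definition}

In a balanced tuple, the vertices of an edge in $V_1$ and $V_k$ are its \emph{tail} and \emph{head}. Given a bijection $\pi\colon V_k\to V_1$, write $e\to f$ if $\pi$ maps the head of $e$ to the tail of $f$. An edge $e$ with $e\to e$ is a \emph{loop}. A \emph{tour} is a perfect matching on which $\to$ forms a single directed cycle.

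We call $\pi$ \emph{definable} if it is the union of at most two increasing maps and a map that sends some ends of a linear forest $L\subseteq H$ to the opposite ends of their paths. Such a $\pi$ is specified by at most $n$ edges of $H$ and $O(n)$ bits. The following is our key lemma. It is important that $\eta$ does not depend on $\xi$.

\begin{lemma}[Tour Lemma]\label{lem:tour}
For every $\alpha>0$ there is $\eta>0$ such that, for every $\xi>0$, w.h.p.\ the following holds. If $G\subseteq H$ is a balanced $(\eta,\alpha)$-tuple of scale $m\ge\xi n$, $\pi$ is definable, and $G$ has no loops, then $G$ contains a tour.
\end{lemma}

We postpone the proof to Section~\ref{sec:tour}. To apply the lemma to parts of a tuple, we preserve degrees as follows. Let $Z$ be a possibly empty set such that every vertex $x$ of the tuple lies in $\alpha pm^{k-1}$ edges $f$ with $(f-x)\cap Z=\varnothing$. By Lemma~\ref{lem:sample}, each $V_i\setminus Z$ contains four disjoint \emph{reserves}, of size at most $|V_i|/50$ each, with the following property. For any choice of one reserve per part, every vertex $x$ lies in $\alpha'pm^{k-1}$ edges $f$ with $f-x$ inside the chosen reserves, where $\alpha'=200^{-k}\alpha$. So any sets $V_i'\subseteq V_i$ that have size at least $\alpha'm$ and each contain a reserve induce an $(\eta,\alpha')$-tuple.

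\begin{corollary}\label{cor:pm}
For every $\alpha>0$ there is $\eta>0$ such that, for every $\xi>0$, w.h.p.\ every balanced $(\eta,\alpha)$-tuple of scale $m\ge\xi n$ has a perfect matching.
\end{corollary}
\begin{proof}
Split $V_1=A^1\cup A^2$ and $V_k=B^1\cup B^2$ so that $|A^i|=|B^i|$ and each piece contains a reserve. Let $\pi$ map $B^i$ increasingly onto $A^i$. By (A1), each vertex of $V_1\cup V_k$ lies in $o(D)$ loops. Every other vertex has $\alpha'pm^{k-1}$ edges meeting both $A^1$ and $B^2$, and these are not loops. Delete the loops and apply Lemma~\ref{lem:tour}.
\end{proof}

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
For every $\alpha>0$ there is $\eta>0$ such that, for every $\xi>0$, w.h.p.\ the following holds. Let $G\subseteq H$ be an $(\eta,\alpha)$-tuple of scale $m\ge\xi n$ on $V=V_1\cup\dots\cup V_k$, with $|V_1|,|V_k|=(3\pm\eta)m$ and $|V_j|=(5\pm\eta)m$ for $1<j<k$. Let $L\subseteq H$ be a linear forest for which every vertex of $V$ is open, and let $Z$ be the set of its ends in $V$. Suppose that $1\le|Z|\le\eta m$, that $2(k-1)$ divides $2|V|-|Z|$, and that every $x\in V$ lies in $\alpha pm^{k-1}$ edges $f\in G$ with $(f-x)\cap Z=\varnothing$.
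\begin{enumerate}[label=\textup{(\roman*)}]
\item If all ends of $L$ lie in $V$, then adding edges of $G$ turns $L$ into a loose cycle on $V(L)\cup V$.
\item If some path of $L$ has exactly one end in $V$, then adding edges of $G$ turns $L$ into a linear forest in which all of $V$ is closed and the ends outside $V$ are unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose reserves, numbered $0,1,2,3$ in each part. Note that $|Z|$ is even. Assign half of $Z$ to $V_1$ and half to $V_k$, so that two ends of the same path are assigned to different parts. If $x\in Z$ does not lie in its assigned part, extend its path by an edge $f_x$ with $f_x-x$ inside the reserves numbered $0$, and choose the new end in the assigned part. The sets $f_x-x$ can be taken disjoint by Lemma~\ref{lem:online} with singleton classes. The required sparsity comes from Lemma~\ref{lem:sparse}, as $\eta\ll\alpha$.

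Let $u_i$ be the current number of uncovered vertices in $V_i$, and let $h$ be the current number of ends in $V_1$, which equals that in $V_k$. We now add short paths from $V_1$ to $V_k$ that avoid the reserves. Their \emph{pattern} lists the parts containing the ends and junctions. Throughout, $h+\sum u_i$ stays divisible by $k-1$.

A path of pattern $(1,2,1,k)$ lowers $u_k-u_1$ by one, and a path of pattern $(1,k,2,k)$ raises it by one. With $O(\eta m)$ such paths we achieve $u_1=u_k$. Now put $g_j=2u_1+h-u_j=(1\pm O(\eta))m$ for $1<j<k$. A path of pattern $(1,j,k)$ keeps $u_1=u_k$, lowers $g_j$ by two, and lowers every other $g_i$ by one. Since $\sum g_i\equiv-(h+\sum u_i)\equiv0\pmod{k-1}$, we can take
\[
g_j-\frac1{k-1}\sum_ig_i=\Bigl(\frac1{k-1}\pm O(\eta)\Bigr)m
\]
paths of this pattern for each $j$, after which every $g_j$ is zero. Each part always has at least $m/2$ uncovered vertices outside the reserves, so all these paths exist by regularity and Lemma~\ref{lem:paths}. We end with $u_1=u_k=:u\ge m$, and $u_j=2u+h$ for $1<j<k$.

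Split the uncovered vertices of $V_1$ into $A^1,A^2$ and those of $V_k$ into $B^1,B^2$, of sizes $\lfloor u/2\rfloor$ and $\lceil u/2\rceil$. Split the uncovered vertices of every other part into three pieces of sizes $\lfloor u/2\rfloor$, $\lceil u/2\rceil$, and $u+h$. Do this so that the $i$-th piece of each part contains reserve $i$. For $i=1,2$, Corollary~\ref{cor:pm} gives a perfect matching on the $i$-th pieces. Add its edges to the forest as paths of length one from $A^i$ to $B^i$.

The open vertices of $V$ now induce a balanced tuple. If a path has both ends in $V$, let $\pi$ send its end in $V_k$ to its end in $V_1$. Match the remaining ends increasingly. Then $\pi$ is definable. No edge meeting both $A^1$ and $B^2$ is a loop, so as in Corollary~\ref{cor:pm} we may delete the loops and apply Lemma~\ref{lem:tour}. Add the resulting tour. In case (i) this gives a loose cycle. In case (ii) some pair of $\pi$ is not joined by a path, so the cyclic sequence falls apart into paths whose ends lie outside $V$.
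\end{proof}

\section{The switching method: Proof of the Tour Lemma}\label{sec:tour}

After replacing $\alpha$ by $\alpha^k$ and adjusting $\eta$, we may assume that $|V_i|=m$ for all $i$ and that $\rho$ is a multiple of $\eta$. By (A2), $\rho\le2$. Put $\beta=\alpha/(4k)$ and choose
\[
\eta\ll\delta\ll\eps\ll c\ll c_3\ll c_2\ll c_1\ll\beta
\qquad\text{and then}\qquad q\ll\eta,\xi .
\]
Only $q$ depends on $\xi$. Let $q'$ be the constant of Lemma~\ref{lem:finger} for the parameter $c_2/8$, and set
\[
\lambda=q\rho p,\qquad\kappa=q'\lambda m^{k-1}=\Omega(D).
\]
We condition on $H$ satisfying Lemma~\ref{lem:finger}, with the parameter $c_2\alpha\delta\xi^k/(8k)$, for two rules specified below. Neither rule depends on $H$. As $q$ is chosen last, descriptions by $O(qnD)$ edges and bits are short enough.

\subsection{States}

Let $\Omega=V_1\times\dots\times V_k$, viewed as a complete $k$-partite $k$-graph. A \emph{box} is a set $X=X_1\times\dots\times X_k\subseteq\Omega$, and it is \emph{large} if all $|X_i|\ge2^{-k}\beta m$. A matching in $\Omega$ is \emph{admissible} if it is contained in a tour of $\Omega$. Equivalently, it is a tour or it contains no directed cycle of $\to$. Its \emph{closure} is the first tour containing it.

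A \emph{state} is a pair $(T,Y)$, where $T\subseteq\Omega$ is a matching and $Y$ is a set of \emph{holes}, disjoint from $V(T)$, with equally many vertices in each part. A \emph{marked state} $(T,Y;z^0,\dots,z^j)$, where $0\le j<k$, also has an edge $z^0\in\Omega$ contained in $Y$ and disjoint edges $z^1,\dots,z^j\in\Omega$ avoiding $V(T)\cup Y$. These marked edges need not belong to $G$.

For a state or marked state $\sigma$, let $U$ be the set of vertices of $\Omega$ outside $V(T)$, $Y$, and the marked edges. It has the same number $u=u(\sigma)$ of vertices in each part. For $J\subseteq\Omega$, let $\cQ_J(\sigma)$ be the set of perfect matchings $Q\subseteq J$ of $U$ such that $Q$, $T$, and the marked edges together form an admissible matching. If $\sigma$ is marked, we number the edges of the closure of this matching by $0,\dots,m-1$ along the tour, starting at $z^0$, and we also require that
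\[
\text{the number of }z^i\text{ lies in }I_i=[im/k,(i+1)m/k)\qquad\text{for }1\le i\le j .
\]

For a marked state with $j<k-1$, let $\sigma+z$ be obtained by appending $z^{j+1}=z$. We put $\cQ_J(\sigma+z)=\varnothing$ if $z\not\subseteq U$. Note that $\cQ_J(\sigma+z)$ does not depend on whether $z\in J$. Define
\[
\psi_J(z)=\frac{|\cQ_J(\sigma+z)|}{|\cQ_J(\sigma)|},
\]
with $\psi_J(z)=\infty$ if the denominator vanishes. For a box $X$, let
\[
\cN(J)=\cN(J;\sigma,X)=\{z\in X: c_1/(32\kappa)\le\psi_J(z)<\infty\}.
\]

\begin{claim}\label{cl:F}
There is $F\subseteq G$ such that:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item for all $X_i\subseteq V_i$, we have $e_F(X_1,\dots,X_k)=qe_G(X_1,\dots,X_k)\pm o(nD)=\lambda\prod|X_i|\pm(2\eta/\alpha)\lambda m^k$;
\item all degrees of $F$ lie between $\alpha qpm^{k-1}/2$ and $2\lambda m^{k-1}/\alpha^2$;
\item for all $\sigma$ with $T\subseteq G$, all boxes $X$, and all $J\subseteq F$ with $|J|\le2\kappa m$,
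\[
|\cN(J)\cap F|\le(4/\alpha)\lambda|\cN(J)|+c_2\lambda m^k/2 .
\]
\end{enumerate}
\end{claim}
\begin{proof}
Let $F$ be a $q$-random subset of $G$. Property (F1) fails with probability $e^{-\omega(n)}$ by Chernoff's inequality, and (F2) holds with probability at least $e^{-o(n)}$ by Lemma~\ref{lem:sample}.

By (A1), $G$ has at most $(8D+1)^n$ matchings, so $(\sigma,X)$ can be encoded by $O(n\log D)=o(nD)$ bits. Apply Lemma~\ref{lem:finger} to the $q$-random subset $F$ of $G$, with $M=2\lambda m^k$. With probability $1-e^{-\omega(n)}$, for all relevant $\sigma$, $X$, and $J$,
\[
|\cN(J)\cap F|\le2q|\cN(J)\cap G|+c_2\lambda m^k/4 .
\]
Next, $\cN(J)$ is determined by $J$, $T$, the forest defining $\pi$, and $O(n)$ further bits. This is the first rule for which we apply Lemma~\ref{lem:finger} to $H$. It gives $|\cN(J)\cap G|\le2p|\cN(J)|+c_2\alpha pm^k/8$. The two bounds imply (F3).
\end{proof}

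Fix such an $F$. We measure a state or marked state by its normalised count
\[
\phi(\sigma)=\frac{|\cQ_F(\sigma)|}{\lambda^u\,u!^{k-1}} .
\]
It suffices to find $T\subseteq G$ with $\phi(T,\varnothing)>0$.

\begin{claim}\label{cl:count}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any subsets of $V_1,\dots,V_k$ of a common size $a$ span at most $e^{\delta m}\lambda^aa!^{k-1}$ perfect matchings of $F$.
\item There is a set $Y_0$ with $\lceil\delta m\rceil$ vertices in each part such that $\phi(\varnothing,Y_0)\ge e^{-\delta m}$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $b=\lceil(2\eta/\alpha)^{1/k}m\rceil$. By (F1), the number of ordered perfect matchings in (i) is at most $\prod_{j=1}^a\lambda(j+b)^k=\lambda^aa!^k\binom{a+b}b^k$. Divide by $a!$ and use $\eta\ll\delta$.

For (ii), put $h=\lceil\delta m\rceil$ and $u=m-h$, and choose $u$ disjoint edges of $F$ one at a time. When $j>h$ vertices remain in each part, an edge closes a directed cycle only if it contains one of $j$ particular pairs. By (F1) and (A1), at least $e^{-\delta}\lambda j^k$ edges keep the matching admissible. So there are at least $(e^{-\delta}\lambda)^u(m!/h!)^k/u!$ admissible matchings of size $u$. Now average over the $\binom mh^k$ possible uncovered sets.
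\end{proof}

\subsection{Finding many switchings}

In the next two claims, $\sigma$ is a marked state with $j<k-1$, $T\subseteq G$, and $u\ge(1-\eps)m$, and $X$ is a large box. An edge of $Q\in\cQ_F(\sigma)$ is \emph{counted} if it lies in $X$ and its number lies in $I_{j+1}$.

\begin{claim}\label{cl:equi}
At most $e^{-c_1m}\lambda^uu!^{k-1}$ members of $\cQ_F(\sigma)$ have fewer than $c_1m$ counted edges.
\end{claim}
\begin{proof}
Let $a=m/k\pm1$ be the number of integers in $I_{j+1}$. Given $Q$, let $A$ and $B$ be the sets of tails and heads of the edges of the closure that are numbered in $I_{j+1}$. Then $|A|=|B|=a$ and $|A\setminus\pi(B)|\le1$. There are at most $m^2\binom ma$ pairs $(A,B)$ with these properties. For each of them, let $\mathcal E(A,B)$ be the set of perfect matchings of $U$ in $\Omega$ that match $A\cap U$ onto $B\cap U$ and have fewer than $c_1m$ edges in $X$ with tail in $A$. Every $Q$ under consideration lies in some $\mathcal E(A,B)$.

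Let $Q'$ be uniformly random among the $u!^{k-1}$ perfect matchings of $U$ in $\Omega$. It matches $A\cap U$ onto $B\cap U$ with probability at most
\[
\binom u{|A\cap U|}^{-1}\le(2k)^{\eps m}\binom ma^{-1}.
\]
By the hypergeometric tail bound, all but $e^{-3c_1m}\binom ma$ of the pairs satisfy $|A\cap X_1|,|B\cap X_k|\ge2^{-k}\beta m/(2k)$. For such a pair, condition on $A\cap U$ being matched onto $B\cap U$, and reveal the edges with tails in $A\cap X_1\cap U$ one part at a time. Applying the same tail bound $k-1$ times shows that fewer than $c_1m$ of them lie in $X$ with probability at most $e^{-3c_1m}$. Hence
\[
\sum_{(A,B)}|\mathcal E(A,B)|\le e^{-2c_1m}u!^{k-1}.
\]

To pass to $F$, fix $(A,B)$. Let the \emph{type} of an edge record which of the sets $A,B,X_1,\dots,X_k$ it meets. Given a perfect matching of $U$, label each vertex by the type of its edge. This labelling determines whether the matching lies in $\mathcal E(A,B)$. A labelling that arises from a matching with $n_\tau$ edges of each type $\tau$ arises from exactly $\prod_\tau n_\tau!^{k-1}$ matchings in $\Omega$. By Claim~\ref{cl:count}(i), at most $e^{2^{k+2}\delta m}\lambda^u\prod_\tau n_\tau!^{k-1}$ of these lie in $F$. Summing over the labellings and the pairs proves the claim.
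\end{proof}

The next claim passes from edges of $F$ to arbitrary members of $\Omega$. Its constant does not depend on $q$ or $\eps$.

\begin{claim}\label{cl:row}
If $\phi(\sigma)\ge e^{-\eps m}$, then at least $c_3m^k$ edges $z\in X$ satisfy $\phi(\sigma+z)\ge c_3\phi(\sigma)$.
\end{claim}
\begin{proof}
Choose $Q\in\cQ_F(\sigma)$ uniformly at random, and let $J$ be the union of $Q$ and an independent $q'$-random subset of $F$. Write $P$ for the law of a $q'$-random subset of $F$. Then
\begin{equation}\label{eq:plant}
\Pr[J=J_0]=P(J_0)\,\frac{|\cQ_{J_0}(\sigma)|}{(q')^u|\cQ_F(\sigma)|},
\end{equation}
and given $J$, the matching $Q$ is uniform in $\cQ_J(\sigma)$. We use two consequences. First, for every $z$,
\begin{equation}\label{eq:mean}
\E\psi_J(z)\le\frac{(q')^{u-1}|\cQ_F(\sigma+z)|}{(q')^u|\cQ_F(\sigma)|}=\frac{\psi_F(z)}{q'} .
\end{equation}
Second, if $z\in(F\cap X)\setminus J_0$ and $\cQ_{J_0}(\sigma)\ne\varnothing$, then
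\begin{equation}\label{eq:exchange}
\Pr[J=J_0\cup\{z\}\text{ and }z\text{ is a counted edge of }Q]=\frac{q'}{1-q'}\,\psi_{J_0}(z)\Pr[J=J_0].
\end{equation}

By Claim~\ref{cl:equi}, the expected number of counted edges is at least $c_1m/2$. Put $b=e^{16(k+5)/c_1}$. Call a counted edge $z$ \emph{light} if $\psi_{J\setminus\{z\}}(z)<c_1/(32\kappa)$, \emph{heavy} if $\psi_{J\setminus\{z\}}(z)>b/\kappa$, and \emph{medium} otherwise. By \eqref{eq:exchange}, the expected number of light edges is at most $2q'|F|c_1/(32\kappa)\le c_1m/8$.

A heavy edge lies in at least a $b/(2\kappa)$-fraction of the members of $\cQ_J(\sigma)$. The set $S(J)$ of edges with this property has size at most $2\kappa m/b$. By Chernoff's inequality and \eqref{eq:plant}, with probability $1-o(1)$,
\[
|J|\le2\kappa m\qquad\text{and}\qquad|\cQ_J(\sigma)|\ge e^{-m}(q')^u|\cQ_F(\sigma)|\ge e^{-2m}(q'\lambda)^uu!^{k-1}.
\]
Fix such a $J$ and let $r=\lceil c_1m/16\rceil$. The number of $u$-subsets of $J$ with at least $r$ edges in $S(J)$ is at most
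\[
\frac{(2\kappa m/b)^r(2\kappa m)^{u-r}}{r!\,(u-r)!}\le b^{-r}\frac{(4q'\lambda m^k)^u}{u!}\le b^{-r}e^{(k+4)m}|\cQ_J(\sigma)|\le e^{-m}|\cQ_J(\sigma)|,
\]
where we used $m^u/u!\le e^m$. So the expected number of heavy edges is also at most $c_1m/8$.

Thus the expected number of medium edges is at least $c_1m/4$. By \eqref{eq:exchange} it is at most $2q'(b/\kappa)\E|\cN(J)\cap F|$, and therefore $\E|\cN(J)\cap F|\ge c_2\lambda m^k$. Since $|J|\le2\kappa m$ with probability $1-o(1)$, property (F3) gives $\E|\cN(J)|\ge\alpha c_2m^k/10$. Hence at least $\alpha c_2m^k/20$ edges $z\in X$ lie in $\cN(J)$ with probability at least $\alpha c_2/20$. For each of them, \eqref{eq:mean} yields
\[
\frac{\phi(\sigma+z)}{\phi(\sigma)}=\lambda u^{k-1}\psi_F(z)\ge\lambda u^{k-1}q'\cdot\frac{\alpha c_2}{20}\cdot\frac{c_1}{32\kappa}\ge c_3 .\qedhere
\]
\end{proof}

Now let $(T,Y)$ be a state with $Y\ne\varnothing$. There is an edge $z^0=\{x_1,\dots,x_k\}\subseteq Y$ of $\Omega$ with $\phi(T,Y;z^0)\ge\phi(T,Y)/2$. Indeed, if $|Y|=k$, then adding $Y$ to an admissible $T\cup Q$ gives a tour. Otherwise, once $x_1$ is fixed, each $Q$ rules out exactly one choice of $x_k$. Take the first such $z^0$.

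Let $\Omega_i$ be the set of edges of $\Omega$ through $x_i$. A \emph{switching} is a tuple $(f_1,\dots,f_k)\in\prod\Omega_i$ of disjoint edges that avoid $V(T)\cup(Y\setminus z^0)$ and satisfy
\[
\phi\bigl(T\cup\{f_1,\dots,f_k\},\,Y\setminus z^0\bigr)\ge c\,\phi(T,Y).
\]
Let $\cW(T,Y)$ be the set of switchings. It is defined in terms of $F$ and does not otherwise refer to $G$.

\begin{claim}\label{cl:switch}
Suppose $T\subseteq G$, $\phi(T,Y)\ge e^{-\eps m/2}$, and $u(T,Y)\ge(1-\eps/2)m$. If $\Gamma_i\subseteq\Omega_i$ and $|\Gamma_i|\ge\beta m^{k-1}$ for all $i$, then $|\cW(T,Y)\cap\prod\Gamma_i|\ge cm^{k(k-1)}$.
\end{claim}
\begin{proof}
Enumerate $\mathbb Z_k$ as $g_1,\dots,g_k$ with $g_1=0$ and $g_k=2$. Given \emph{rows} $z^0,\dots,z^{k-1}\in\Omega$, define \emph{columns} $f^j$, $j\in\mathbb Z_k$, by letting $f^j$ have the same vertex in $V_i$ as $z^{j-g_i}$. Each row gives exactly one vertex to each column, and $f_i:=f^{g_i}$ contains $x_i$.

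Suppose a tour visits $z^0,\dots,z^{k-1}$ in this cyclic order, and replace the rows by the columns. The edge $f^j$ has the tail of $z^j$ and the head of $z^{j-2}$, so the next column visited after $f^j$ is $f^{j-1}$. Hence the result is again a tour. It follows that
\begin{equation}\label{eq:rows}
\phi\bigl(T\cup\{f_1,\dots,f_k\},Y\setminus z^0\bigr)\ge\phi(T,Y;z^0,\dots,z^{k-1}).
\end{equation}

We choose $z^1,\dots,z^{k-1}$ in turn. After choosing $z^j$, we require for each $i$ that at least a $2^{-j}\beta$-fraction of the ways to complete $f_i$ give a member of $\Gamma_i$. This holds for $j=0$. If it holds for $j$, then by averaging, at least $2^{-j-1}\beta m$ choices for the next vertex of $f_i$ make it hold for $j+1$. So the permitted rows $z^{j+1}$ form a large box. By Claim~\ref{cl:row}, at least $c_3m^k$ of them retain a $c_3$-fraction of $\phi$.

We obtain at least $c_3^{k-1}m^{k(k-1)}$ distinct tuples in $\prod\Gamma_i$. By \eqref{eq:rows} they are all switchings, as $c\le c_3^{k-1}/2$.
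\end{proof}

\subsection{Filling the holes}

Partition the vertices of $\Omega$ into the classes $\{v,\pi(v)\}$, $v\in V_k$, and singletons. Let $A_x$ consist of the first $K=\lfloor\alpha qpm^{k-1}/2\rfloor$ edges of $F$ through $x$, and put $t=\lceil\delta m\rceil$. By (F1), (A2), Lemma~\ref{lem:sparse}, and $\delta\ll\alpha$, the graph $F$ is $(\theta K,10kt)$-sparse. As $F$ has no loops, we may play $t$ rounds of the game in Lemma~\ref{lem:online}.

We first describe how to \emph{force} an edge $f\in A_y$ into a state $(T,Y)$ with $u\ge(1-\eps/2)m$. Let $B$ be the union of $\{y\}$ and the classes meeting $f-y$, so that $|B|\le k+2$. For $Q\in\cQ_F(T,Y)$, delete from $T\cup Q$ all edges meeting $B$, and add $f$. The result is admissible. Indeed, $f-y$ contains the tail or head of $f$, and the other vertex in its class is now uncovered, so $f$ lies on no directed cycle.

At most $k+2$ edges are deleted from $Q$. By (F2) and averaging, for some $i\le k+2$ there is a set of $i$ edges that is the deleted part of $Q$ for at least a fraction
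\[
\frac1{k+3}\Bigl(\frac{\alpha^2}{2(k+2)\lambda m^{k-1}}\Bigr)^i
\]
of all $Q$. Take the first such set. Let $T'$ consist of $f$ and the surviving edges of $T$, and let $Y'$ be the resulting set of uncovered vertices. The normalising factor in $\phi$ drops by a factor of at least $(\lambda(m/2)^{k-1})^i$, so $\phi(T',Y')\ge c\,\phi(T,Y)$. The number of holes per part grows by at most $k+1$.

Now start from the state $(\varnothing,Y_0)$ of Claim~\ref{cl:count}(ii). Repeat the following while there are holes and fewer than $t$ vertices have been declared \emph{blocked}.
\begin{enumerate}
\item If some switching in $\cW(T,Y)$ consists of edges of $G$, apply the first one: add its edges to $T$ and remove $z^0$ from $Y$.
\item Otherwise, apply Lemma~\ref{lem:container} to $\cW(T,Y)$ and the sets $G\cap\Omega_i$. By Claim~\ref{cl:switch}, some container has $|\Gamma_i|<\beta m^{k-1}$. For the first such $i$, declare $x=x_i$ blocked and record $\Gamma(x)=\Gamma_i$. Request $x$ in the game, and go through the new pairs $(y,f_y)$ in order. If $y$ is not covered by a \emph{protected} edge, force $f_y$ and declare it protected.
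\end{enumerate}

By (B2), a protected edge is never deleted. By (B1), a blocked vertex is covered by a protected edge from then on, so no vertex is blocked twice. By (B3) there are at most $2t$ forcings, and hence at most $t+2(k+1)t$ switchings. Each of these operations retains a $c$-fraction of $\phi$ and lowers $u$ by at most $k+2$. As $\delta\ll\eps,c$, we always have
\[
\phi\ge e^{-\delta m}c^{(2k+5)t}\ge e^{-\eps m/2}\qquad\text{and}\qquad u\ge(1-\eps/2)m .
\]
Also $T\subseteq G$ throughout, so every use of Claim~\ref{cl:switch} is justified. If the procedure ends with no holes, then $G$ contains a tour.

Suppose instead that $t$ vertices are blocked, and let $\Gamma$ be the union of the recorded sets $\Gamma(x)$. Then $|\Gamma|\le\beta tm^{k-1}$. On the other hand, $\Gamma$ contains every edge of $G$ through a blocked vertex, so
\begin{equation}\label{eq:many}
|\Gamma\cap H|\ge\alpha tpm^{k-1}/k .
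\end{equation}

Given the parts, $\pi$, $\rho$, and $F$, the procedure consults $G$ only through queries of the form `return the first item of this list that is contained in $G$, if there is one'. Let $G'\subseteq G$ be the set of edges in the returned items, so $|G'|=O(n)$. If we run the procedure with $G'$ in place of $G$, keeping the same $F$, then by induction every query is the same and receives the same answer. Hence $\Gamma$ is determined by $F$, $G'$, the forest defining $\pi$, and $O(n)$ further bits. This is our second rule; on inputs for which the procedure is undefined, it returns the empty set. Since $|F|=O(qnD)$, Lemma~\ref{lem:finger} gives
\[
|\Gamma\cap H|\le2\beta tpm^{k-1}+\frac{\alpha\delta\xi^k}{8k}nD\le\Bigl(\frac12+\frac18\Bigr)\frac{\alpha tpm^{k-1}}k .
\]
This contradicts \eqref{eq:many} and proves Lemma~\ref{lem:tour}.\qed

\section{Putting everything together: Proofs of the theorems}\label{sec:proof}

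All three theorems follow from the next statement.

\begin{theorem}\label{thm:general}
Let $k\ge3$, $1\le d<k$, $\gamma>0$, $D\ge\frac12\log n$, and $(k-1)\mid n$. Then w.h.p.\ the following holds. Let $G\subseteq H$ be spanning, and let $L_0\subseteq G$ be a possibly empty linear forest with at most $\sqrt n$ vertices. Suppose that
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item all but $n^d/\log n$ of the $d$-sets have degree at least $(\mu_d(k)+\gamma)p\binom{n-d}{k-d}$ in $G$;
\item every open vertex $x$ lies in at least $\gamma D$ edges $f\in G$ with $(f-x)\cap V(L_0)=\varnothing$.
\end{enumerate}
Then $G$ has a loose Hamilton cycle. If instead $k\mid n$, $L_0$ is a matching, and $\mu_d(k)$ is replaced by $\nu_d(k)$, then $G$ has a perfect matching.
\end{theorem}

\begin{proof}
We treat both cases together until the last step. Let $\alpha=\gamma/(100\cdot6^k)$ and $\eps\ll1/s\ll\eta\ll\alpha$ with $k(k-1)\mid s$, and apply Lemma~\ref{lem:reg}. Put
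\[
\zeta=s^{-k-2},\qquad m=\lfloor\zeta N\rfloor,\qquad\cS=\bigcup_j\cR[B_j\cup B_{j+1}].
\]
The degrees of $\cS$ lie between $1$ and $s^k$. We have $m\ge\xi n$ for a constant $\xi$ depending on $s$ and $t_1$, and we condition on Corollary~\ref{cor:pm} and Lemma~\ref{lem:absorb} for this $\xi$.

\medskip\noindent\emph{Step 1: absorbing tuples.}
Give the clusters $i$ of each $e\in\cS$ weights $w_{e,i}$, namely $3,5,\dots,5,3$ in the cycle case and $1,\dots,1$ in the matching case. Each vertex of $C_i$ independently joins at most one of the sets $\hat V_{e,i}$, $e\ni i$, choosing $\hat V_{e,i}$ with probability $w_{e,i}m/N$. Let $\hat R$ consist of all these sets and all vertices outside the clusters. Let $R$ be a $\zeta$-random subset of $\hat R\setminus V(L_0)$.

Every vertex outside $V(L_0)$ lies in $R$ with probability at least $s^{-2k-5}$. By (E2), Lemma~\ref{lem:sample}, and Chernoff's inequality, we can fix an outcome in which:
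\begin{itemize}
\item $|\hat V_{e,i}|=(w_{e,i}+o(1))m$ and $|\hat V_{e,i}\cap R|\le6\zeta m$ for all $e$ and $i$;
\item every open vertex $x$ lies in $K=\lceil s^{-3k^2}D\rceil$ edges $f\in G$ with $f-x\subseteq R$.
\end{itemize}

For each $e$, consider the $k$-partite subgraph of $G$ on the sets $\hat V_{e,i}$. Delete $V(L_0)$ and the vertices of degree above $pm^{k-1}/\alpha$; by (A2), this removes $o(n)$ vertices. Then repeatedly delete any vertex $x$ that lies in fewer than $2\alpha pm^{k-1}$ remaining edges $f$ with $(f-x)\cap R=\varnothing$.

This last phase removes fewer than $\eps^{1/3}m$ vertices from each part. Otherwise, stop when one part first reaches this number. Let $X_1$ be the set removed from it, and let $X_2,\dots,X_k$ be the remaining vertices outside $R$ in the other parts. These have size at least $m/2$, and $e_G(X_1,\dots,X_k)\le2\alpha pm^{k-1}|X_1|$, contradicting (C1). Call the resulting sets $V_{e,i}$, and let $V_e=\bigcup_{i\in e}V_{e,i}$.

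\medskip\noindent\emph{Step 2: closing all other vertices.}
Apply Lemma~\ref{lem:cover} with $C_i'=C_i\setminus(\hat R\cup V(L_0))$, and add the result to $L_0$. The set $X$ of open vertices outside $\bigcup V_e$ now has size at most $3e^{-\sqrt s}n$, and $R$ is uncovered.

Apply Lemma~\ref{lem:online} to the set of open vertices, with singleton classes and with $A_x$ consisting of $K$ edges such that $f-x\subseteq R$. By (A3) with $\delta=30ke^{-\sqrt s}$, we may request all of $X$. Go through the resulting list in order, and add $f_x$ whenever $x\in X$ is still open. By (B2), the set $f_x-x$ is uncovered at that moment. In the cycle case, $f_x$ either extends the path ending at $x$, or starts a new path whose two ends we choose in $f_x-x$. In all cases $x$ becomes closed.

Now every open vertex lies in some $V_e$, and inside these sets only vertices of $R$ have been covered. From here on, $V_{e,i}$ and $V_e$ denote their currently open vertices. Each $V_e$ spans an $(\eta,\alpha)$-tuple of scale $m$ with $|V_{e,i}|=(w_{e,i}\pm7\zeta)m$. Each $x\in V_e$ lies in $2\alpha pm^{k-1}$ edges $f$ of this tuple with $f-x$ uncovered.

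\medskip\noindent\emph{Step 3 for cycles.}
By (C2), each $\cR[B_j\cup B_{j+1}]$ is connected, and hence so is $\cS$. Order its edges so that every edge $e$ but the last shares a cluster $i$ with a later edge $e'$. We process the edges in this order.

For $e$ other than the last, let $Z$ be the set of ends in $V_e$. A \emph{bridge} is an edge of $G$ on uncovered vertices, with one vertex in $V_{e',i}$ and one in each $V_{e,i'}$, $i'\in e\setminus\{i\}$. We regard it as a path with one end in $V_{e'}$ and one in $V_e$. Bridges exist by (C1). Adding one changes $2|V_e|-|Z|$ by $-(2k-3)\equiv1\pmod{2(k-1)}$. So by adding between $1$ and $2(k-1)$ bridges we make this quantity divisible by $2(k-1)$. Then Lemma~\ref{lem:absorb}(ii) closes all of $V_e$. All bridges together use $O(1)$ vertices, so by (A1) they change degrees by $o(D)$, and the hypotheses of that lemma persist.

When we reach the last edge $e$, all open vertices lie in $V_e$. If the forest has $\ell$ edges, then $2|V_e|-|Z|=2n-2(k-1)\ell$, which is divisible by $2(k-1)$. Lemma~\ref{lem:absorb}(i) now gives a loose Hamilton cycle.

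\medskip\noindent\emph{Step 3 for matchings.}
Let $a_i=\sum_{e\ni i}(|V_{e,i}|-m)$. Then $|a_i|\le7m/s^2$ and $k\mid\sum a_i$. Passing remainders modulo $k$ from each block to the next, write $a=\sum_ja^{(j)}$, where $a^{(j)}$ is an integer vector supported on $B_j\cup B_{j+1}$, with entries $O(m/s^2)$ and sum divisible by $k$.

For distinct $i,i'\in B_j\cup B_{j+1}$, take two $(2s-k)$-subsets of this union that differ only by exchanging $i$ and $i'$. Both span perfect matchings of $\cR$ by (C2). So $\mathbf 1_i-\mathbf 1_{i'}$ is a combination of the vectors $\mathbf 1_e$, $e\in\cR[B_j\cup B_{j+1}]$, with coefficients in $\{0,\pm1\}$. After subtracting a multiple of one $\mathbf 1_e$, the vector $a^{(j)}$ is a sum of $O(m/s)$ such differences. Each edge of $\cS$ lies in at most two of the unions, and therefore $a=\sum_{e\in\cS}y_e\mathbf 1_e$ with integers $|y_e|\le m/4$.

Let $m_0=\lfloor m/2\rfloor$ and $x_e=y_e+m-m_0\ge0$. Then
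\[
\sum_{e\ni i}x_e=\sum_{e\ni i}(|V_{e,i}|-m_0)\qquad\text{for every }i .
\]
Choose reserves in each tuple. For each $e\in\cS$, remove $x_e$ disjoint edges of $G$ running across the clusters of $e$ and avoiding the reserves. By the displayed identity, we can prescribe from which sets $V_{e',i}$ their vertices come so that exactly $m_0$ vertices remain in each. These edges can be chosen greedily by (C1), since every set always has at least $m/4$ vertices outside its reserves. The remaining tuples are balanced, and Corollary~\ref{cor:pm} completes the perfect matching.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:matching}]
If $D<\frac12\log n$, then w.h.p.\ $H$ has an isolated vertex, and no subgraph satisfies the degree condition. Otherwise, the degree condition implies $\delta_1(G)\ge\gamma p\binom{n-1}{k-1}\ge k^{-k}\gamma D$. Apply Theorem~\ref{thm:general} with $L_0=\varnothing$ and with $k^{-k}\gamma$ in place of $\gamma$.
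\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $p_\pm=(\log n\pm\log\log n)/\binom{n-1}{k-1}$. In the usual coupling, w.h.p.\ $H_-\subseteq H_*\subseteq H_+$, where $H_\pm\sim\mathcal H^k(n,p_\pm)$. Call a vertex \emph{small} if its degree in $H_-$ is at most $c\log n$, where $c>0$ is so small that this has probability at most $n^{-0.9}$. By Markov's inequality, w.h.p.\ there are at most $n^{1/3}$ small vertices, and all but $n/\log n$ vertices have degree at least $(1-\gamma/4)\log n$ in $H_-$. Moreover, w.h.p.\ no two small vertices are joined by a sequence of at most four consecutively intersecting edges of $H_+$. Indeed, the expected number of such configurations is at most $n(\log n)^{O(1)}n^{-1.8+o(1)}=o(1)$.

Let $G$ be as in the theorem. Every vertex has positive degree in $G$, so we can choose one edge of $G$ through each small vertex. These edges are disjoint and form $L_0$; in the cycle case, we choose ends that are not small. An open vertex $x$ is not small, so $\deg_G(x)\ge\gamma c\log n$. The edges through $x$ meet at most one edge of $L_0$, so by (A1) only $o(\log n)$ of them meet $V(L_0)\setminus\{x\}$. Thus (E1) with $d=1$ and (E2) hold in $H_+$ with a smaller $\gamma$, and Theorem~\ref{thm:general} applies.
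\end{proof}

\end{document}
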